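# Target-independent cancellation of dark-matter–nucleus scattering via two-Higgs-doublet portals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the CP-even Higgs bosons of a multi-Higgs model can generate unsuppressed couplings of dark matter (DM) to quarks while the DM–nucleus amplitude vanishes for every nucleus and every recoil energy, whatever the nature of DM. The cancellation holds to all orders in QCD at leading power in the heavy-quark masses. It removes the isotope floor of isospin-violating DM and needs no hadronic input. We find all scalar quark couplings with this property. If up and charm couple alike, the solution is unique up to normalization: at N³LO the top, bottom and lighter-quark couplings, relative to their masses, are in the ratio $1:-0.952:-0.009$. We then realize this pattern in a two-Higgs-doublet model, and show that a 40 GeV singlet scalar added to it can have the observed relic density while satisfying direct and indirect detection limits.

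## 1 Introduction

Higgs exchange is among the simplest ways of connecting dark matter (DM) to the Standard Model (SM). Its difficulty is that the coupling needed for annihilation also produces nuclear recoils, at a rate that is usually excluded. With several Higgs doublets, the contributions of different quarks to the recoil amplitude can interfere destructively while annihilation remains efficient. Here we determine how complete this interference can be.

Drozd, Grzadkowski, Gunion and Jiang [1] showed that a Type II two-Higgs-doublet model (2HDM) can give the neutron-to-proton coupling ratio $f_n/f_p\simeq-0.7$ for any kind of DM. This ratio minimizes the xenon rate [2]; earlier 2HDM cancellations appear in [3]. The mechanism has three limitations:

- Xenon has several isotopes, so the suppression relative to the proton cross section stops near $10^{-4}$.
- Other elements are suppressed much less.
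- The position of the minimum depends on hadronic matrix elements and two-nucleon currents [4,5].

Later blind spots in more general 2HDMs [6,7] are likewise obtained by setting a nucleon matrix element to zero. The construction closest to ours is that of Das, De and Mitra [8]. They cancel the charm loop against the bottom and top loops, and balance the light quarks using the proton sigma terms, which leaves a nonzero neutron coupling. Cancellations valid for all targets are known when *every* DM–quark coupling vanishes at zero momentum transfer. This happens for pseudo-Goldstone DM [9], at the Type I blind spot [7] and in the leptophilic limit [10].

We show that the entire low-energy operator can vanish even though the quark couplings do not. All three limitations then disappear together. That opposite heavy-quark couplings cancel at one loop follows at once from [11], and heavy-quark matching is known to high orders [12,13]. What we add is the all-orders solution, which requires a small and definite light-quark coupling, a derivation that there are no other solutions, and a two-doublet realization.

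Section 2 derives these results without specifying the DM particle. Section 3 adds a singlet scalar and examines it as a light DM candidate. Section 4 summarizes.

## 2 Direct detection of dark matter and target independence

Let the CP-even Higgs bosons $H_i$ couple to a scalar DM bilinear $X$ through $\mathcal L=-vX\sum_i\lambda_iH_i$, with $v=246$ GeV. Let $C^i_q$ be their quark couplings normalized to the SM. Integrating them out gives

$$
\mathcal L=-X\,\mathcal O,\qquad \mathcal O=\sum_q\epsilon_q\,m_q\bar qq,\qquad \epsilon_q=-\sum_i\frac{\lambda_iC_q^i}{m_i^2}. \tag{1}
$$

The nature of DM enters only through $X$. For a nucleus of mass $M_A$ at rest we write $\langle A|\mathcal O|A\rangle=\epsilon_bf_AM_A$. We normalize to $\epsilon_b$ because it controls the annihilation of light DM. SM-like couplings give $f_A\simeq0.3$, to which each heavy quark contributes about $0.07$.

For comparison, consider Type II couplings with $r=\epsilon_t/\epsilon_b$. The sigma terms used in [1], with lowest-order matching and $m_n=m_p$, give

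$$
f_p=0.13201+0.15173\,r,\qquad f_n=0.13993+0.14685\,r .
$$

In the one-body approximation, $f_A=(Zf_p+Nf_n)/A$. Natural xenon has $Z=54$ and a mean $N$ of $77.4$, with standard deviation $2.1$. Its rate is smallest at $r=-0.9182$, where $f_p=-0.0073$ and $f_n=0.0051$. At this point

$$
|f_{\rm Xe}|_{\rm rms}\simeq8\times10^{-5},\qquad |f_{\rm Ar}|\simeq5\times10^{-4},\qquad |f_{N=Z}|\simeq1.1\times10^{-3}. \tag{2}
$$

A change of $0.01$ in the strange-quark mass fraction of the nucleon moves the optimal $r$ by $0.07$.

### 2.1 The low-energy operator

We integrate out $t$, $b$ and $c$ in turn. By *leading power* we mean that terms suppressed by $1/m_Q^2$ are dropped at each heavy-quark threshold, while all orders in $\alpha_s$ are kept. Power corrections and non-QCD loops are discussed in Section 2.4. We derive the matching of [12,13] in a form that can be solved exactly, using renormalization-group invariants as in [14].

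In the theory with $n$ flavors, $\mathcal O$ is a gauge-invariant, flavor-conserving, parity-even scalar of dimension four. Chiral symmetry requires each $\bar qq$ to come with a factor $m_q$. Apart from a constant and terms that vanish by the equations of motion, the only such operators are $m_q\bar qq$ and $G^a_{\mu\nu}G^{a\mu\nu}$. Trading the latter for the trace $\theta_n$ of the energy-momentum tensor, we have

$$
\mathcal O=g_n\,\theta_n+\sum_q(e_{q,n}-g_n)\,m_q\bar qq . \tag{3}
$$

Terms with derivatives of $X$ have higher dimension. The coefficients in (3) can therefore be computed for constant $X$, and they then apply at nonzero momentum transfer as well.

A constant $X$ only changes the parameters of QCD. The operator $\theta_n$ rescales the QCD scale $\Lambda_n$ and all the invariant masses $\hat m_{q,n}$ by a common factor, while $m_q\bar qq$ rescales $\hat m_{q,n}$ alone. With $\delta=\partial/\partial X$ at $X=0$, it follows that

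$$
g_n=\delta\ln\Lambda_n,\qquad e_{q,n}=\delta\ln\hat m_{q,n},\qquad g_6=0,\qquad e_{q,6}=\epsilon_q . \tag{4}
$$

Let $a=\alpha_s/\pi$, and write the $\overline{\rm MS}$ running as $da/d\ln\mu=-B_n(a)$ and $d\ln m_q/d\ln\mu=-\Gamma_n(a)$. Both $a$ and $m_q/\hat m_{q,n}$ depend only on $\mu/\Lambda_n$. At a scale $\mu$ that may itself depend on $X$, we therefore have

$$
\delta a=-B_n\,x_n,\qquad \delta\ln m_q=e_{q,n}-\Gamma_n\,x_n,\qquad x_n\equiv\delta\ln\mu-g_n . \tag{5}
$$

Decouple the heaviest quark $Q$ at the scale $\mu=m_Q(\mu)$. The coupling and masses of the $(n-1)$-flavor theory are then

$$
a'=\phi(a),\qquad m_q'=z(a)\,m_q . \tag{6}
$$

Here $\phi$ and $z$ are power series with numerical coefficients, and $z$ is the same for every lighter flavor [12].

Since $\delta\ln\mu=\delta\ln m_Q$, Eq. (5) gives

$$
x_n=\frac{y_Q}{1+\Gamma_n},\qquad y_Q\equiv e_{Q,n}-g_n .
$$

Varying the first relation in (6), with a dot denoting $d/da$, gives

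$$
x_{n-1}=R_Q\,x_n,\qquad R_Q\equiv\frac{\dot\phi(a)\,B_n(a)}{B_{n-1}(a')} .
$$

Varying the second gives

$$
e_{q,n-1}-\Gamma_{n-1}\,x_{n-1}=e_{q,n}-(\Gamma_n+B_n\dot z/z)\,x_n .
$$

Using $g_{n-1}-g_n=x_n-x_{n-1}$, we obtain

$$
g_{n-1}=g_n+k_Q\,y_Q,\qquad e_{q,n-1}=e_{q,n}-l_Q\,y_Q , \tag{7}
$$

where

$$
k_Q=\frac{1-R_Q}{1+\Gamma_n(a)},\qquad 
l_Q=\frac{\Gamma_n(a)+B_n(a)\,\dot z/z-R_Q\,\Gamma_{n-1}(a')}{1+\Gamma_n(a)} . \tag{8}
$$

At lowest order, $(k_t,k_b,k_c)=(2/23,\,2/25,\,2/27)$ and $l_Q=0$.

Three applications of (7) give

$$
\begin{aligned}
y_t&=\epsilon_t,\\
y_b&=\epsilon_b-(k_t+l_t)\,y_t,\\
y_c&=\epsilon_c-(k_t+l_t)\,y_t-(k_b+l_b)\,y_b,
\end{aligned} \tag{9}
$$

and

$$
g_3=\sum_{Q=c,b,t}k_Qy_Q,\qquad e_{q,3}=\epsilon_q-\sum_{Q=c,b,t}l_Qy_Q . \tag{10}
$$

### 2.2 All target-independent blind spots

Our main result is that, at leading power, the following three statements are equivalent.

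**(i)** The couplings satisfy

$$
\sum_{Q=c,b,t}k_Qy_Q=0,\qquad \epsilon_u=\epsilon_d=\epsilon_s=\sum_{Q=c,b,t}l_Qy_Q . \tag{11}
$$

**(ii)** The elastic and inelastic amplitudes vanish on every nucleus, at every momentum transfer.

**(iii)** The elastic amplitude on the proton vanishes over some interval of momentum transfer.

Equation (9) is triangular and hence invertible. Thus (11) defines a two-dimensional plane in the six-dimensional space of quark couplings.

If (i) holds, then $g_3=e_{u,3}=e_{d,3}=e_{s,3}=0$, so the operator (3) is zero. All its matrix elements vanish, which is (ii). This includes nucleon form factors and currents involving any number of nucleons, to all orders in the chiral expansion. Statement (iii) is a special case of (ii).

To go from (iii) to (i) we use two standard properties of QCD: the analytic structure of form factors, and the fact that hadron masses determine the parameters of the theory.

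Let $F_p(t)$ be the proton form factor of the three-flavor operator (3). It is analytic in the cut $t$ plane, so (iii) forces it to vanish on every sheet. Let $P$ be one of $\pi^+,K^+,K^0$, with form factor $F_P$. The three thresholds $t=4M_P^2$ are distinct. If a tilde denotes continuation around one of them alone, the two-particle discontinuity formula [15] reads

$$
F_p-\widetilde F_p=2i\rho_P\,T_P\,\widetilde F_P . \tag{12}
$$

Here $\rho_P$ is the two-body phase space, and $T_P$ is the $J=0$ amplitude for $P\bar P\to p\bar p$, continued below the $p\bar p$ threshold.

The amplitude $T_P$ is not identically zero, because it has a singularity from the exchange of $n$, $\Lambda$ or $\Sigma^+$, respectively. The left side of (12) vanishes. Hence $\widetilde F_P$ vanishes on an open set, and by continuation $F_P\equiv0$. The Feynman–Hellmann theorem at $t=0$ now gives

$$
\delta M_{\pi^+}=\delta M_{K^+}=\delta M_{K^0}=\delta M_p=0 . \tag{13}
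$$

These four masses fix the four parameters $\Lambda_3,\hat m_u,\hat m_d,\hat m_s$. That is, the Jacobian is nonsingular, as the chiral expansion shows explicitly. A pseudoscalar meson with flavors $i,j$ has $M^2\propto\Lambda_3(\hat m_i+\hat m_j)$ at lowest order. With $w_q=\hat m_q(e_{q,3}+g_3)$, the meson conditions become

$$
w_u+w_d=w_u+w_s=w_d+w_s=0,
$$

so $e_{q,3}=-g_3$. The proton condition is then $g_3(1-2\sum_qf^p_{Tq})=0$, where $\sum_qf^p_{Tq}\simeq0.1$ is the light-quark fraction of the proton mass. The bracket is far from zero, so the conclusion does not depend on precise hadronic values. Therefore $g_3=e_{q,3}=0$, which is (i).

### 2.3 The third-generation solution

Suppose that $\epsilon_c=\epsilon_u$, as holds whenever the first two generations are treated alike. Then $e_{c,4}=e_{u,4}$. The conditions $g_3=e_{u,3}=0$ give $g_4=-k_cy_c$ and $e_{u,4}=l_cy_c$. Hence

$$
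y_c=e_{c,4}-g_4=(k_c+l_c)\,y_c .
$$

Since $k_c+l_c=2/27+O(\alpha_s)\neq1$, we must have $y_c=0$. Writing $\epsilon_0$ for the common coupling of $u,d,s,c$, Eq. (11) reduces to a single line:

$$
\boxed{\;\frac{\epsilon_b}{\epsilon_t}=-\frac{k_t}{k_b}+k_t+l_t,\qquad 
\frac{\epsilon_0}{\epsilon_t}=l_t-\frac{k_t}{k_b}\,l_b\;} \tag{14}
$$

On this line the operator already vanishes in the four-flavor theory. No expansion in $\alpha_s(m_c)$ or $1/m_c$ is needed to establish the cancellation.

To evaluate (14), write $B_n=2\sum_j\beta_ja^{j+2}$ and $\Gamma_n=2a(1+\gamma_1a+\gamma_2a^2+\dots)$. The coefficients, collected in [12], are as follows.

| $n$ | $\beta_0$ | $\beta_1$ | $\beta_2$ | $\beta_3$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|---|---|---|
| 6 | 7/4 | 13/8 | −0.5078 | 9.657 | 3.3750 | 4.839 |
| 5 | 23/12 | 29/12 | 2.8267 | 18.852 | 3.5139 | 7.420 |
| 4 | 25/12 | 77/24 | 6.3492 | 31.387 | 3.6528 | 9.947 |

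With $n_l=n-1$, the decoupling functions through three loops are [12]

$$
\begin{aligned}
\phi/a&=1+\tfrac{11}{72}\,a^2+(0.9721-0.0847\,n_l)\,a^3,\\
z&=1+\tfrac{89}{432}\,a^2+(1.8476+0.0247\,n_l)\,a^3 .
\end{aligned}
$$

Let $a_t$ and $a_b$ be the values of $a$ at the two thresholds. To first order, $k_t=\frac2{23}(1+\frac{137}{92}a_t)$, $k_b=\frac2{25}(1+\frac{121}{100}a_b)$ and $l_Q=2a_Qk_Q$. Thus

$$
\frac{\epsilon_b}{\epsilon_t}=-1+\frac{121}{92}(a_b-a_t)+O(a^2),\qquad 
\frac{\epsilon_0}{\epsilon_t}=-\frac4{23}(a_b-a_t)+O(a^2). \tag{15}
$$

Both first-order corrections vanish for $a_b=a_t$. This checks the calculation, since two degenerate quarks with opposite couplings cancel by symmetry.

Table 1 gives (8) and (14), without re-expansion, for $\alpha_s^{(6)}(m_t)=0.1085$ and $\alpha_s^{(5)}(m_b)=0.225$. At N$^j$LO we use the $(j+1)$-loop beta function and the $j$-loop $\Gamma_n$, $\phi$ and $z$. We take the last change in $\epsilon_b/\epsilon_t$, which is $0.005$, as its truncation uncertainty.

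**Table 1.** Position of the third-generation blind spot.

| Order | $k_t$ | $k_b$ | $l_t$ | $l_b$ | $\epsilon_b/\epsilon_t$ | $\epsilon_0/\epsilon_t$ |
|---|---|---|---|---|---|---|
| LO | 2/23 | 2/25 | 0 | 0 | −1 | 0 |
| NLO | 0.09073 | 0.08447 | 0.00627 | 0.01210 | −0.977 | −0.0067 |
| NNLO | 0.09160 | 0.08676 | 0.00683 | 0.01488 | −0.957 | −0.0089 |
| N³LO | 0.09167 | 0.08727 | 0.00672 | 0.01454 | −0.952 | −0.0086 |

Away from the origin, $\epsilon_t$, $\epsilon_b$ and $\epsilon_0$ are all different on this line. Natural flavor conservation and Yukawa alignment, with any number of doublets, impose $\epsilon_t=\epsilon_c=\epsilon_u$. The flavorful Types 1B and 2B of [7] have $\epsilon_c=\epsilon_u$, together with $\epsilon_t=\epsilon_b$ and $\epsilon_t=\epsilon_d$, respectively. In all these models, a target-independent blind spot therefore requires every $\epsilon_q$ to vanish.

### 2.4 Remaining contributions

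Three effects lie outside the result above. The sizes quoted for them are estimates.

*Power corrections.* The bottom loop generates a flavor-singlet operator $\mathcal P/m_b^2$ of dimension six. Up to a total derivative, it consists of $g_s^3G^3$ and $g_s^2(DG)^2$. Their coefficients have magnitudes $1/(1440\pi^2m_b^2)$ and $1/(120\pi^2m_b^2)$, compared with $1/(48\pi^2)$ for $g_s^2G^2$ [16]. The relative correction is $\kappa=M^2/(30m_b^2)$, where $M^2$ is a ratio of hadronic matrix elements. For $M\sim1$ GeV, $\kappa\sim2\times10^{-3}$ and $|f_A|\sim10^{-4}$.

This correction mainly displaces the zero. Keep $e_{q,4}=0$ and shift $\epsilon_b/\epsilon_t$ by $O(\kappa)$, choosing $g_4$ so that

$$
\mathcal O=\frac{\epsilon_b}{m_b^2}\left(\mathcal P-\frac{\langle N|\mathcal P|N\rangle}{m_N}\,\theta_4\right). \tag{16}
$$

In the isospin limit, the forward matrix element of (16) vanishes for both nucleons. Only isospin breaking, nuclear binding and finite nucleon size remain, and each now multiplies a power-suppressed operator. In the blind spots of [1,8], the same effects multiply unsuppressed operators. If they are at the level of 10% or less, then $|f_A|\lesssim10^{-5}$ on all targets simultaneously. Compared with (2), the rate is lower by about two orders of magnitude in xenon, three in argon and four in $N=Z$ nuclei.

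*Photons.* At lowest order, $\epsilon_0=0$ and the coupling of $X$ to two photons is fixed by

$$
\delta\ln\alpha=\frac{2\alpha}{3\pi}\left(\frac43\epsilon_t+\frac13\epsilon_b+\epsilon_\tau\right). \tag{17}
$$

This vanishes for $\epsilon_\tau=\epsilon_b=-\epsilon_t$. The Type II pattern at $\tan\beta=1$, restricted to the third generation, thus cancels the one-loop photon and gluon couplings together. Even for $\epsilon_\tau=0$ the effect on $f_A$ is below $10^{-5}$, since electromagnetism supplies less than 0.5% of a nuclear mass.

*Weak and Higgs loops.* These mainly renormalize $g_4$ and the common light-quark coupling. Both shifts can be compensated by the two ratios in (14). There are also twist-two and flavor-nonuniversal terms, suppressed by additional loop factors, which we have not computed.

### 2.5 A two-doublet realization

Take a CP-conserving 2HDM in the Higgs basis, so that only $H_1$ has a vacuum expectation value. We work in the alignment limit, with the 125 GeV state $h$ in $H_1$ and the states $H,A,H^\pm$ in $H_2$.

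In the fermion mass basis, let the Yukawa matrices of $H_2$ be $(\sqrt2/v)\,{\rm diag}(0,0,\zeta_fm_f)$ for $f=t,b,\tau$. This is a flavor-conserving 2HDM of the kind studied in [17], with no tree-level flavor-changing neutral currents. The $h$ has SM couplings. The $H$ has $C_f^H=\zeta_f$ for the third generation, and no coupling to lighter fermions, $WW$ or $ZZ$.

Equation (1) gives

$$
\epsilon_0=-\frac{\lambda_h}{m_h^2},\qquad \epsilon_f=\epsilon_0-\frac{\zeta_f\lambda_H}{m_H^2}.
$$

The conditions (14) become

$$
\frac{\zeta_t}{\zeta_b}=\frac{\epsilon_t-\epsilon_0}{\epsilon_b-\epsilon_0}\simeq-1.07,\qquad 
\lambda_h=\frac{\epsilon_0}{\epsilon_b-\epsilon_0}\,\zeta_b\lambda_H\frac{m_h^2}{m_H^2}\simeq0.009\,\zeta_b\lambda_H\frac{m_h^2}{m_H^2}. \tag{18}
$$

They replace the two conditions imposed in [1] on $\tan\beta$ and $\lambda_h$. The parameters $\lambda_H$, $\zeta_b$ and $m_H$, which determine annihilation, remain free. The small $\lambda_h$ needed to avoid invisible Higgs decays now follows from the blind-spot condition itself.

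## 3 The third-generation 2HDMS dark-matter model

As in [1], we add a real singlet $S$, odd under a $\mathbb Z_2$ symmetry, so that $X=S^2/2$. Define $N_1=|H_1|^2-v^2/2$, $N_2=|H_2|^2$ and $N_{12}={\rm Re}\,H_1^\dagger H_2$, and take

$$
\begin{aligned}
V={}&\tfrac12Z_1N_1^2+\tfrac12Z_2N_2^2+Z_3N_1N_2+2Z_4N_{12}^2+m_A^2N_2\\
&+\tfrac12S^2\left(m_S^2+\lambda_hN_1+2\lambda_HN_{12}\right)+\tfrac14S^4 .
\end{aligned} \tag{19}
$$

This potential is aligned, with $m_h^2=Z_1v^2$, $m_H^2=m_A^2+Z_4v^2$ and $m_{H^\pm}=m_A$.

We consider the one-parameter family

$$
\begin{gathered}
m_S=40\ {\rm GeV},\quad m_A=180\ {\rm GeV},\quad \zeta_b=\zeta_\tau=0.1,\quad Z_2=2,\quad Z_3=0.3,\\
84\ {\rm GeV}\le m_H\le104\ {\rm GeV},\qquad \lambda_H=6.2\times10^{-5}\,\frac{m_H^2-4m_S^2}{{\rm GeV}^2},
\end{gathered} \tag{20}
$$

with $\zeta_t$ and $\lambda_h$ fixed by (18). Throughout the family, $0.04<\lambda_H<0.28$ and $\lambda_h<4\times10^{-4}$, and all couplings are perturbative.

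To check the vacuum, put $W=\lambda_hN_1+2\lambda_HN_{12}$ and use

$$
\tfrac14S^4+\tfrac12S^2W\ge-\tfrac14W^2\ge-\tfrac12\lambda_h^2N_1^2-2\lambda_H^2N_{12}^2,\qquad N_{12}^2\le(N_1+v^2/2)N_2 .
$$

With $Z'=Z_4-\lambda_H^2<0$, these give

$$
V\ge\tfrac12(Z_1-\lambda_h^2)N_1^2+\tfrac12Z_2N_2^2+(Z_3+2Z')N_1N_2+(m_H^2-\lambda_H^2v^2)N_2+\tfrac12m_S^2S^2 .
$$

For (20) we have $|Z_3+2Z'|<0.57$, $\sqrt{(Z_1-\lambda_h^2)Z_2}\simeq0.72$ and $\lambda_Hv<m_H$. Hence $V\ge0$, and the electroweak vacuum with $S=0$ is the global minimum at tree level.

Annihilation proceeds mainly through $SS\to H\to b\bar b,\tau^+\tau^-$. Exchange of $h$ changes the amplitude by less than 1%. At threshold,

$$
(\sigma v)_0=\frac{\lambda_H^2\zeta_b^2\,\bar m^2}{4\pi(m_H^2-4m_S^2)^2}\simeq8.6\times10^{-11}\ {\rm GeV}^{-2}\simeq10^{-27}\ {\rm cm^3/s}. \tag{21}
$$

Here $\bar m^2=3m_b^2+m_\tau^2\simeq28\ {\rm GeV}^2$, with running mass $m_b\simeq2.9$ GeV.

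At freeze-out the $H$ pole also contributes, in the familiar way [18]. The visible width $\Gamma_{\rm vis}=\zeta_b^2\bar m^2m_H/(8\pi v^2)$ is less than 1% of $\Gamma(H\to SS)$. Detailed balance then gives, in the nonrelativistic limit,

$$
\langle\sigma v\rangle_{\rm pole}\simeq\frac{2\Gamma_{\rm vis}\,n_H^{\rm eq}}{(n_S^{\rm eq})^2}
=2\Gamma_{\rm vis}\left(\frac{2\pi m_H}{m_S^2T}\right)^{3/2}e^{-(m_H-2m_S)/T}. \tag{22}
$$

We use the standard freeze-out approximation [18],

$$
\Omega_Sh^2\simeq0.12\,\frac{2\times10^{-9}\ {\rm GeV}^{-2}}{T_f^{-1}\int_0^{T_f}\langle\sigma v\rangle\,dT},
$$

where $T_f$ lies between 1.5 and 2.5 GeV for these cross sections. The two ends of the interval behave as follows.

- At $m_H=84$ GeV, Eq. (22) exceeds $10^{-7}\ {\rm GeV}^{-2}$ for $T$ between 1 and 2.5 GeV. Hence $\Omega_Sh^2\lesssim0.01$.
- At $m_H=104$ GeV, Eq. (22) is below $2\times10^{-10}\ {\rm GeV}^{-2}$ for $T\le2.5$ GeV, and the nonresonant part is about $10^{-10}\ {\rm GeV}^{-2}$. Hence $\Omega_Sh^2\gtrsim0.5$.

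By continuity, some intermediate $m_H$ gives the observed abundance. This argument assumes kinetic equilibrium, and departures from it [19] would move the required $m_H$. We therefore check the remaining constraints over the whole interval.

### 3.1 Collider bounds

The tree-level couplings of $h$ to SM particles are standard, and $h\to HH$ is closed. The width

$$
\Gamma(h\to SS)=\frac{\lambda_h^2v^2}{32\pi m_h}\sqrt{1-\frac{4m_S^2}{m_h^2}}
$$

gives an invisible branching ratio of order $10^{-4}$ or less. The charged Higgs adds about $Z_3v^2/(6m_A^2)=0.09$ to the SM diphoton amplitude of $-6.5$, changing that rate by 3%. The one-loop contribution to the electroweak $T$ parameter vanishes because $m_{H^\pm}=m_A$.

There is no tree-level $ZZH$ vertex, and $HA$ production was beyond the reach of LEP. Single production of the new scalars at the LHC carries two powers of $\zeta_f$, as does the charged-Higgs amplitude for $b\to s\gamma$. Both are about 1% of their Type II values at $\tan\beta=1$. Such small couplings are possible because (18) fixes only the ratio $\zeta_t/\zeta_b$, whereas Type II also imposes $\zeta_t\zeta_b=-1$.

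Electroweak pair production of the new scalars is unsuppressed. We have not recast the corresponding LHC searches.

### 3.2 Dark matter direct detection

Let $\mu_N$ be the DM–nucleon reduced mass. The cross section on a nucleus $A$, normalized to one nucleon, is

$$
\sigma^{\rm SI}=\frac{\epsilon_b^2f_A^2\,\mu_N^2m_N^2}{4\pi m_S^2}
\simeq f_A^2\,(\sigma v)_0\left(1-\frac{4m_S^2}{m_H^2}\right)^2\frac{\mu_N^2m_N^2}{\bar m^2m_S^2}. \tag{23}
$$

For the family (20), the coefficient of $f_A^2$ lies between about $5\times10^{-45}$ and $10^{-43}\ {\rm cm}^2$. The LZ limit at 40 GeV is $2.2\times10^{-48}\ {\rm cm}^2$ [20].

For $\zeta_t=+\zeta_b$ one would have $f_A\simeq0.14$, and the whole family would exceed this limit by a factor of 40 or more. The limit is satisfied throughout if $|f_A|<4.7\times10^{-3}$, which allows $\epsilon_b/\epsilon_t$ to miss (14) by 6%. With the values in Table 1, the truncation uncertainty and the unadjusted power correction give the estimate $|f_A|\lesssim5\times10^{-4}$. This corresponds to $\sigma^{\rm SI}\lesssim3\times10^{-50}\ {\rm cm}^2$ on every target.

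Equation (23) also compares the two mechanisms at equal annihilation strength. For a heavy mediator, $m_S=40$ GeV and $(\sigma v)_0=2.2\times10^{-26}\ {\rm cm^3/s}$, the coefficient of $f_A^2$ is $1.2\times10^{-41}\ {\rm cm}^2$. The optimal Type II point (2) gives $8\times10^{-50}\ {\rm cm}^2$ in xenon and $3\times10^{-48}\ {\rm cm}^2$ in argon. The line (14) gives zero in both at leading power, and the estimated remainder (16) corresponds to about $10^{-51}\ {\rm cm}^2$ or less.

### 3.3 Dark matter indirect detection

The pole term (22) is negligible at recombination and in present-day halos, so (21) applies there. This cross section is about an order of magnitude below the Fermi-LAT dwarf-galaxy limits for the $b\bar b$ channel at 40 GeV [21].

It also gives $(\sigma v)_0/m_S=2.5\times10^{-29}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$. Even if all the energy were deposited, this would be ten times below the Planck bound of about $3\times10^{-28}$ in the same units [22].

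## 4 Conclusions

The isospin-violating Higgs portal of [1] cancels the DM–nucleus amplitude at one value of $N/Z$. We have shown that a Higgs portal can instead cancel the whole low-energy operator, to all orders in QCD at leading power and for any kind of DM. The amplitude then vanishes for all isotopes, elements and recoil energies, while annihilation into heavy quarks is unsuppressed.

Equation (11) gives every such solution. If up and charm couple alike, only the line (14) remains, and its position is fixed by perturbation theory at the bottom and top masses. Natural flavor conservation cannot reach it. Two doublets suffice if the second couples only to the third generation.

As in [1], the cancellation requires two relations among couplings that no symmetry enforces. The contributions beyond leading power have been estimated rather than calculated, and the 40 GeV example has not been subjected to a global collider fit. Changing the detector material does not lift this blind spot, so the main tests are DM annihilation signals and searches for additional Higgs bosons with nearly opposite top and bottom couplings.
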